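# The distribution of prime ideals among the ideal classes of a Dedekind domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an abelian group $G$ and cardinals $(m_g)_{g\in G}$, is there a Dedekind domain with class group $G$ and exactly $m_g$ nonzero prime ideals in the class $g$? Claborn answered this in 1968 when $\kappa=\sum m_g$ is countable. We answer it in ZFC when $\kappa\le\aleph_1$, when $\kappa\ge\beth_\omega$, and when $G$ is countable and $\kappa\le2^{\aleph_0}$. Under the generalized continuum hypothesis we answer it for all groups and all cardinals. We also show that ZFC alone cannot decide the problem, even for class number two.

## 1. Introduction

A *distribution* is a triple $(X,G,c)$, where $X$ is an infinite set, $G$ is an abelian group and $c\colon X\to G$ is a map. Thus $m_g=|c^{-1}(g)|$. A Krull domain $D$ *realizes* the distribution if $X$ can be identified with the set of height-one primes of $D$, and $G$ with $\operatorname{Cl}(D)$, so that $c$ sends each prime to its class. We exclude finite $X$, which is realizable exactly when $G=0$.

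For an infinite cardinal $\mu$, call the distribution **$\mu$-robust** if $c(X\setminus S)$ generates $G$ as a monoid whenever $S\subseteq X$ and $|S|<\mu$.

### Previous results

Claborn [C1] proved that every abelian group is the class group of a Dedekind domain. He then showed [C3] that a distribution with $X$ countable is realized by a Dedekind domain if and only if it is $\aleph_0$-robust. His approximation theorem [C2] gives a further obstruction: a Dedekind domain $D$ with $|D|>|X|^{\aleph_0}$ is a PID.

The sets of classes that can contain primes were studied by Grams [Gr], Skula [Sk] and Michel–Steffan [MS]. Gilmer, Heinzer and Smith [GHS] treated countable class groups, deciding which classes can contain finitely or infinitely many primes. For Krull monoids the problem is solved for all cardinals [GH, Theorem 2.5.4]. For general Dedekind domains it is recorded as open by Chang and Geroldinger [CG, Introduction]; see also [GH, Section 3.7].

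### New results

SCH denotes the singular cardinal hypothesis, which follows from the generalized continuum hypothesis GCH.

**Theorem 1.1.** Let $(X,G,c)$ be a distribution and $\kappa=|X|$.

**(A)** Suppose that $\kappa\le\aleph_1$, or that $G$ is countable and $\kappa\le2^{\aleph_0}$. Then the following are equivalent: the distribution is realized by a Dedekind domain; it is realized by a Krull domain; it is $\aleph_0$-robust.

**(B)** Suppose that $\kappa\ge\beth_\omega$, or that $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$, or that $\kappa>2^{\aleph_0}$ and SCH holds. Then the following are equivalent: the distribution is realized by a Dedekind domain; it is realized by a Krull domain; it is $\kappa$-robust.

**(C)** Some $\aleph_0$-robust distribution with $\kappa=\aleph_2$ is realized by no Krull domain.

By (A) and (C), $\aleph_1$ is exactly the point up to which Claborn's criterion is valid. Under GCH, (A) and (B) cover all cases.

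**Corollary 1.2 (complete solution under GCH).** Assume GCH. A distribution is realized by a Dedekind domain, or equivalently by a Krull domain, if and only if either $|X|\le\aleph_1$ and it is $\aleph_0$-robust, or $|X|\ge\aleph_2$ and it is $|X|$-robust.

The distribution determines the group of divisibility of the domain. So this also classifies the groups of divisibility of Dedekind and Krull domains under GCH.

**Corollary 1.3 (independence).** There is a Dedekind domain of class number two with exactly $\aleph_0$ nonprincipal primes and exactly $\lambda$ nonzero principal primes if and only if $\lambda\le2^{\aleph_0}$. For $\lambda=\aleph_2$, its existence is therefore equivalent to the failure of the continuum hypothesis.

We also remove the exponent from Claborn's bound.

**Theorem 1.4.** Let $D$ be a Krull domain with fewer than $|D|$ height-one primes. If $|D|\ge\beth_\omega$, or if $|D|>2^{\aleph_0}$ and SCH holds, then $D$ is a PID. This fails for $|D|=2^{\aleph_0}$.

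I do not give a criterion valid in every model of set theory. Two ranges are not fully covered: $\aleph_2\le\kappa\le2^{\aleph_0}$ with $G$ uncountable, and $2^{\aleph_0}<\kappa<\beth_\omega$ when SCH fails. Both are empty under GCH.

### Method

Parts of the argument resemble the method of Chang and Oh [CO]. They choose which ideals to treat as trivial, namely the regular GV-ideals, so that prime factorization survives. They then pass to the associated Nagata ring $R[T]_{N_u}$. There a $u$-invertible ideal becomes principal, generated by any polynomial with the right content. For domains this last fact goes back to Gilmer [Gi].

There are three points of contact.

* In Section 2 we specialize the Nagata generator $a+bT$ at an element of $D$. When $D$ is large, some specialization still generates at all primes of a prescribed set. This gives the obstructions.
* In Section 3 we start from the valuations of the Nagata ring, which preserve prime factorization but destroy the class group. We then change which polynomials are units, so that the class group survives too. Section 4 carries out such a correction for $2^{\aleph_0}$ variables at once.
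* In Section 5 we use the fact that only regular ideals count. It shows that all the obstructions disappear when zero divisors are allowed.

Building Dedekind domains by repeatedly extending valuations is in the tradition of Leedham-Green [L]. The sufficiency in (B) is close to the classical constructions. The main new points are the uncountable cases of (A), the necessity in (B), and (C).

### Conventions

Elements of $\mathbb Z^{(X)}$ are *divisors*. A divisor is *effective* if its coefficients are nonnegative. We extend $c$ additively to divisors and put $H=\ker c$.

We use three standard facts [Ma, §12].

* **(K1)** Let $D$ be a finite-character intersection of discrete valuation rings of its quotient field. Then $D$ is Krull, and its localization at each height-one prime occurs in the family.
* **(K2)** Let $D$ be Krull, $F$ a finite set of height-one primes, and $d_P\in\mathbb Z$ for $P\in F$. Some nonzero $a$ in the quotient field has $v_P(a)=d_P$ on $F$ and $v_P(a)\ge0$ elsewhere.
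* **(K3)** A Krull domain whose height-one primes are maximal is Dedekind.

Every realizable distribution is $\aleph_0$-robust. Indeed, given a divisor $d$ and a finite set $S$, apply (K2) with $F=S\cup\operatorname{supp}d$. Then $\operatorname{div}a-d$ is effective, is supported outside $S$, and has class $-c(d)$.

## 2. Obstructions

In this section $D$ is a Krull domain with quotient field $K$, and $X$ is its set of height-one primes. Call $S\subseteq X$ **avoidable** if
$$D\ne\bigcup_{P\in S}(r_P+P)$$
for every choice of elements $r_P\in D$.

**Lemma 2.1.** Let $S\neq\emptyset$ be avoidable. For all $a,b\in K^\times$ there is $z\in D$ with
$$v_P(a+bz)=\min\{v_P(a),v_P(b)\}\qquad\text{for all }P\in S.$$
Moreover, the classes of the primes outside $S$ generate $\operatorname{Cl}(D)$ as a monoid.

*Proof.* Put $d_P=\min\{v_P(a),v_P(b)\}$. Then $v_P(a+bz)\ge d_P$ for all $P\in X$ and $z\in D$. Call $z$ bad at $P$ if the inequality is strict.

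If $v_P(b)>d_P$, no $z$ is bad at $P$. If $v_P(b)=d_P$, any two elements bad at $P$ differ by an element of $P$. So the elements bad at $P$ lie in a single coset of $P$. Since $S$ is avoidable, some $z$ is bad at no prime of $S$.

Every divisor $d$ arises from some pair $a,b$. To see this, choose $a$ by (K2) with $F=\operatorname{supp}d$, and then choose $b$ with $F=\operatorname{supp}d\cup\operatorname{supp}\operatorname{div}a$. For $z$ as above, $a+bz\neq0$. The divisor $\operatorname{div}(a+bz)-d$ is effective, is supported outside $S$, and has class $-[d]$. ∎

The next lemma is a variant of Claborn's estimate [C2].

**Lemma 2.2.** Let $\mu$ be infinite with $\mu^{\aleph_0}<|D|$. Let $T\subseteq X$ and let $M$ be an additive subgroup of $D$, with $|T|,|M|\le\mu$. Then $D\ne\bigcup_{P\in T}(M+P)$.

*Proof.* Expansion in powers of a uniformizer of $D_P$ gives $|D|\le|D/P|^{\aleph_0}$. Hence $|D/P|>\mu$, and $M+P$ has infinite index in $D$.

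By Neumann's lemma [N], a group is not a finite union of cosets of subgroups of infinite index. So for each finite $F\subseteq T$ we can choose a set $V_F\subseteq D$ of $|F|+1$ elements that are pairwise incongruent modulo $M+P$ for every $P\in F$. Put $W=\bigcup_F(M-V_F)$. Then $|W|\le\mu$.

Suppose the subgroups $M+P$ cover $D$. Fix $z\in D$ and a finite $F\subseteq T$. For each $P\in F$, at most one $w\in V_F$ has $z+w\in M+P$. Hence some $w\in V_F$ has $z+w\in M+Q$ with $Q\in T\setminus F$.

As $F$ was arbitrary, there are distinct $Q_0,Q_1,\ldots\in T$ and elements $w_n\in W$ with $z\equiv w_n\pmod{Q_n}$. These congruences determine $z$, because a nonzero element lies in only finitely many height-one primes. Thus $|D|\le\mu^{\aleph_0}$, a contradiction. ∎

We need two facts from set theory.

* SCH implies that $\nu^{\aleph_0}=\nu$ for every $\nu>2^{\aleph_0}$ of uncountable cofinality [J, Theorem 5.22].
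* **Shelah's revised GCH theorem** [Sh], which is a theorem of ZFC. Let $\nu\ge\beth_\omega$. For every sufficiently large regular $\theta<\beth_\omega$, there is a family $\mathcal P$ of at most $\nu$ subsets of $\nu$, each of size $\theta$, such that every subset of $\nu$ of size $\theta$ is contained in a union of fewer than $\theta$ members of $\mathcal P$.

Shelah's theorem was applied to almost disjoint families by Kojman [Ko], and our use of it is similar.

**Theorem 2.3.** A set $S\subseteq X$ with $|S|<|D|$ is avoidable in each of the following cases:

(a) $\max(|S|,\aleph_0)^{\aleph_0}<|D|$;

(b) $|D|\ge\beth_\omega$;

(c) $|D|>2^{\aleph_0}$ and SCH holds.

*Proof.* In case (a), apply Lemma 2.2 to the subgroup generated by the $r_P$. Now assume that (a) fails and that (b) or (c) holds. Put $\nu=|S|$.

*Step 1. There are an uncountable cardinal $\theta$ with $\theta^{\aleph_0}\le\nu$, and a family $\mathcal C$ of at most $\nu$ countably infinite subsets of $S$, such that every subset of $S$ of size $\theta$ contains a member of $\mathcal C$.*

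In case (b) we have $\nu\ge\beth_\omega$, since $\beth_\omega$ is a strong limit and (a) fails. Apply Shelah's theorem to $S$, with $\theta$ regular and uncountable. Then $\theta^{\aleph_0}<\beth_\omega\le\nu$. By regularity, each subset of size $\theta$ has infinite intersection with some member of $\mathcal P$. Let $\mathcal C$ consist of all countably infinite subsets of members of $\mathcal P$.

In case (c) we have $\nu>2^{\aleph_0}$ and $\nu^{\aleph_0}>\nu$, since (a) fails. By SCH, $\nu$ has cofinality $\omega$, and we can write $S=\bigcup_{n<\omega}S_n$ with $|S_n|^{\aleph_0}<\nu$. Take $\theta=\aleph_1$, and let $\mathcal C$ consist of all countably infinite subsets of the sets $S_n$.

*Step 2. There is $U\subseteq D$ of size $\theta$ such that no coset of a height-one prime contains three elements of $U$.*

We choose $u_\alpha$ for $\alpha<\theta$ recursively. Let $M_\alpha$ be the subgroup generated by the earlier elements. Let $T_\alpha$ be a nonempty set of at most $\theta$ primes that includes every height-one prime containing a nonzero element of $M_\alpha$. Since $\theta^{\aleph_0}<|D|$, Lemma 2.2 gives
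$$u_\alpha\notin\bigcup_{P\in T_\alpha}(M_\alpha+P).$$
The $u_\alpha$ are distinct. If $\beta<\gamma<\alpha$ and $u_\beta\equiv u_\gamma\pmod P$, then $P\in T_\alpha$, so $u_\alpha\not\equiv u_\beta\pmod P$.

*Step 3.* Suppose $D=\bigcup_{P\in S}(r_P+P)$, and fix $z\in D$. Each coset $r_P+P$ contains at most two elements of $z+U$. So at least $\theta$ of these cosets meet $z+U$. By Step 1 there are $C\in\mathcal C$ and a map $g\colon C\to U$ with
$$z\equiv r_P-g(P)\pmod P\qquad(P\in C).$$
Since $C$ is infinite, the pair $(C,g)$ determines $z$. Hence $|D|\le\nu\cdot\theta^{\aleph_0}=\nu$, a contradiction. ∎

*Proof of necessity in Theorem 1.1(B).* Suppose $D$ realizes the distribution. Finite character gives $\kappa\le|D|$. By Theorem 2.3, every $S$ with $|S|<\kappa$ is avoidable. Lemma 2.1 now gives $\kappa$-robustness. ∎

*Proof of Theorem 1.1(C).* Let $G$ be the $\mathbb F_2$-vector space with basis $(g_\alpha)_{\alpha<\omega_2}$. Let $X=\omega_2\times\omega$ and $c(\alpha,n)=g_\alpha$. This distribution is $\aleph_0$-robust.

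Suppose $D$ realizes it, and take $U\subseteq D$ of size $\aleph_1$. At most $\aleph_1$ primes contain a nonzero difference of elements of $U$. Choose $\alpha$ so that $S=\{\alpha\}\times\omega$ contains none of these primes.

A coset of a prime in $S$ contains at most one element of $U$, and $S$ is countable. So $S$ is avoidable. By Lemma 2.1, $g_\alpha$ lies in the span of the other basis vectors, which is false. ∎

## 3. Correcting the Nagata ring

From now on a *valuation* takes values in $\mathbb Z\cup\{\infty\}$. It may be trivial, and it need not be surjective.

Fix a distribution $(X,G,c)$. A **frame** on a field $K$ is a family of valuations $(v_p)_{p\in X}$ such that each $x\in K^\times$ has $v_p(x)=0$ for all but finitely many $p$. Put $\operatorname{div}x=\sum_pv_p(x)\,p$. We call $x$ *balanced* if $\operatorname{div}x\in H$, and we call the frame balanced if every $x\in K^\times$ is. Put
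$$D=\{x\in K: v_p(x)\ge0\text{ for all }p\},\qquad \mathfrak m_p=\{x\in D:v_p(x)>0\}.$$

**Lemma 3.1.** Suppose the distribution is $\aleph_0$-robust and $\operatorname{div}(K^\times)=H$. Then $D$ is a Krull domain with quotient field $K$, and it realizes the distribution through $p\mapsto\mathfrak m_p$. If every $\mathfrak m_p$ is maximal, then $D$ is Dedekind.

*Proof.* Let $d$ be a divisor supported in a finite set $F$. By robustness there is an effective $e$, supported outside $F$, with $d+e\in H$. So some $x\in K^\times$ has $v_q(x)=d_q$ on $F$ and $v_q(x)\ge0$ elsewhere. In particular, each $v_p$ is surjective and the ideals $\mathfrak m_p$ are distinct.

Given $y\in K^\times$ and $p\in X$, apply this with $F=\{p\}\cup\operatorname{supp}\operatorname{div}y$ and $d_q=\max(0,-v_q(y))$. Then $x,xy\in D$, and $x\notin\mathfrak m_p$ if $v_p(y)\ge0$. Hence $K$ is the quotient field of $D$, and $D_{\mathfrak m_p}$ is the valuation ring of $v_p$.

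By (K1), $D$ is Krull and the $\mathfrak m_p$ are exactly its height-one primes. So $\operatorname{Cl}(D)=\mathbb Z^{(X)}/H\cong G$. The last assertion is (K3). ∎

For a valuation $v$ on a field $L$, an element $a\in L$ and $n\in\mathbb Z$, let $v[a,n]$ be the valuation on $L(z)$ given by
$$v[a,n]\Big(\sum_i b_i(z-a)^i\Big)=\min_i\,\big(v(b_i)+in\big).$$
The Gauss extensions $v_P[0,0]$ are the valuations that define the Nagata ring of a Krull domain. They are usually not balanced. The next lemma corrects them without enlarging $X$.

**Lemma 3.2.** Let $K$ be a field of characteristic zero with a balanced frame $(v_p)$. Assume one of the following:

(i) $K$ is countable and the distribution is $\aleph_0$-robust;

(ii) the distribution is $|K|^+$-robust.

For each $p$ let $w_p$ extend $v_p$ to $K(z)$, with $w_p=v_p[0,0]$ outside a finite set $F$. Then there is a balanced frame $(v'_p)$ on $K(z)$ extending $(v_p)$ such that $v'_p=w_p$ for $p\in F$ and $v'_p(z)\ge0$ for $p\notin F$. If $z$ is balanced for $(w_p)$, we can arrange that $v_p'(z)=0$ for all $p\notin F$.

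*Proof.* The family $(w_p)$ is a frame. It suffices to make every monic irreducible polynomial balanced. Call $\delta(f)=\sum_pw_p(f)c(p)$ the *defect* of $f$.

*Case (ii).* Let $S$ consist of $F$ and all $p$ for which $v_p$ is nontrivial. Then $|S|\le|K|$, and $w_p$ is trivial for $p\notin S$.

There are $|K|$ monic irreducible polynomials $f$. By robustness we can recursively choose effective divisors $e_f$ with $c(e_f)=-\delta(f)$, whose supports are disjoint from each other and from $S$. Take $e_f=0$ if $\delta(f)=0$.

For $p\in\operatorname{supp}e_f$, replace $w_p$ by $e_f(p)\operatorname{ord}_f$. This adds exactly $e_f$ to the divisor of each $f$, and all the assertions follow.

*Case (i).* List the monic irreducible polynomials as $f_0=z,f_1,f_2,\ldots$. At step $n$ we change finitely many $w_p$. We do so in a way that makes $f_n$ balanced and leaves the divisors of $f_0,\ldots,f_{n-1}$ unchanged.

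Write $f=f_n$, and choose $A,B\in K[z]$ with
$$Af+Bf'f_0\cdots f_{n-1}=1. \tag{1}$$
Let $F'$ be the finite set consisting of $F$, the indices changed at earlier steps, and all $p$ at which some nonzero coefficient of $A,B,f_0,\ldots,f_n$ has nonzero value. Choose an effective divisor $e$, supported outside $F'$, such that $c(e)$ is minus the current defect of $f$. Take $e=0$ if that defect is zero.

Fix $p\in\operatorname{supp}e$. At present $w_p(f_i)=0$ for all $i\le n$. Let $\alpha$ be a root of $f$. We extend $v_p$ to an integer-valued valuation $\tilde v$ on $K(\alpha)$ with $\tilde v(\alpha)\ge0$, as follows.

If $v_p$ is trivial, take $\tilde v$ trivial. Otherwise let $O$ be the valuation ring of $v_p$ and $\pi$ a uniformizer. By (1), $f$ is separable modulo $\pi$, so $O[\alpha]/(\pi)$ is a product of fields. The localization of $O[\alpha]$ at a maximal ideal is therefore a discrete valuation ring with uniformizer $\pi$. Normalize its valuation by $\tilde v(\pi)=v_p(\pi)$.

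By (1), the elements $f'(\alpha)$ and $f_i(\alpha)$, for $i<n$, have value zero. Replace $w_p$ by the restriction of $\tilde v[\alpha,e_p]$ to $K(z)$. The Taylor coefficients of $f_0,\ldots,f_n$ at $\alpha$ have nonnegative value, and $e_p\ge1$. So the new valuation satisfies
$$w_p(f)=e_p,\qquad w_p(f_i)=0\ \ (i<n),\qquad w_p(z)\ge0.$$
This completes step $n$.

Each $w_p$ is changed at most once; let $v'_p$ be its final form. The divisor of $f_n$ does not change after step $n$. Hence $(v'_p)$ is a balanced frame. If $z$ was balanced at the start, its divisor never changes. ∎

**Proposition 3.3.** A distribution is realized by a Dedekind domain if it is $|X|$-robust, or if it is $\aleph_0$-robust and $|X|\le\aleph_1$.

*Proof.* Put $\lambda=\max(|X|,\aleph_1)$. Take indeterminates $z_\alpha$ for $\alpha<\lambda$, and let
$$K_\alpha=\mathbb Q(z_\beta:\beta<\alpha),\qquad K=K_\lambda.$$
A *task* is an element $h\in H$ or a pair $(p,x)\in X\times K$. There are $\lambda$ tasks. List them in a sequence of length $\lambda$ in which each occurs $\lambda$ times, and hence at arbitrarily large indices.

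We construct compatible balanced frames on the fields $K_\alpha$. Start with trivial valuations on $\mathbb Q$, and take unions at limit ordinals. For $\alpha<\lambda$ we have $|K_\alpha|<\lambda$. So Lemma 3.2 applies to $K_\alpha$, through (i) if $\lambda=\aleph_1$ and through (ii) otherwise. We apply it with $z=z_\alpha$, according to the $\alpha$-th task.

* For a task $h$, take $F=\operatorname{supp}h$ and $w_p=v_p[0,h_p]$. We obtain $\operatorname{div}z_\alpha=h$.
* For a task $(p,x)$ with $x\in K_\alpha$ and $v_p(x)\ge0$, take $F=\{p\}$ and $w_p=v_p[x,1]$. We obtain $v_q(z_\alpha)\ge0$ for all $q$, and $v_p(z_\alpha-x)>0$.
* In all other cases take $F=\emptyset$.

The resulting frame on $K$ has $\operatorname{div}(K^\times)=H$. By the second kind of task, $D$ maps onto the residue field of each $v_p$. So every $\mathfrak m_p$ is maximal, and Lemma 3.1 applies. ∎

## 4. Continuum many primes

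Lemma 3.2(i) needs a countable field, so iterating it cannot go beyond $\aleph_1$. For countable $G$ we instead adjoin all the variables at once. The construction is a fusion argument in the style of Mycielski [My].

Let $k=\overline{\mathbb Q}$. Call a polynomial over $k$ *proper* if it is irreducible and is not a scalar multiple of a variable.

**Lemma 4.1.** Let $(X_0,G,c)$ be $\aleph_0$-robust, with $X_0=\{p_0,p_1,\ldots\}$. Enumerate $\mathbb Z^{(X_0)}$ as $d_0,d_1,\ldots$, and put
$$A=k[z_{m,\eta}:m<\omega,\ \eta\in2^\omega].$$
There are injective $k$-algebra maps $\varphi_p\colon A\to k((t))$, for $p\in X_0$, such that the valuations $v_p=\operatorname{ord}_t\circ\varphi_p$ satisfy:

(a) $v_p(z_{m,\eta})=d_m(p)$;

(b) for every proper $f\in A$, only finitely many $v_p(f)$ are nonzero, and $\sum_pv_p(f)c(p)=0$.

*Proof.* List the proper polynomials of $k[Y_1,Y_2,\ldots]$ as $g_0,g_1,\ldots$. Put
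$$I_n=\{(m,s):m<n,\ s\in2^n\},\qquad A_n=k[T_i:i\in I_n].$$
A *ball of depth $N$* is a set $a+t^Nk[[t]]\subseteq k((t))$. A *box* is a product of balls indexed by $I_n$.

At stage $n$ we shall have the following data:

* a finite set $F_n\subseteq X_0$ containing $p_m$ and $\operatorname{supp}d_m$ for all $m<n$;
* a box $B_p$ for each $p\in F_n$;
* a finite set $E_n$ of proper polynomials in $A_n$.

They satisfy two conditions.

1. The coordinate $T_{m,s}$ has constant order $d_m(p)$ on $B_p$.
2. Each $f\in E_n$ has a constant finite order $o_p(f)$ on $B_p$, and $\sum_{p\in F_n}o_p(f)c(p)=0$.

At stage $0$ everything is empty. We pass from $n$ to $n+1$ in three steps.

*Step 1: split the variables.* Let $E$ consist of all polynomials obtained from a member of $E_n$ by renaming each variable $T_{m,s}$ as either $T_{m,s0}$ or $T_{m,s1}$. Put $F=F_n\cup\{p_n\}\cup\operatorname{supp}d_n$. Choose $a\in(k^\times)^{I_{n+1}}$ at which no member of $E$ vanishes.

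For $p\in F$, assign to $(m,s)\in I_{n+1}$ the following ball:

* the previous ball of $(m,s|n)$, if $m<n$ and $p\in F_n$;
* $a_{m,s}+tk[[t]]$, if $m<n$ and $p\notin F_n$;
* $t^{d_n(p)}(1+tk[[t]])$, if $m=n$.

Members of $E$ do not involve the variables $T_{n,s}$. So they keep their orders for $p\in F_n$, and they have order zero for $p\in F\setminus F_n$. Conditions 1 and 2 hold for $F$ and $E$.

*Step 2: balance more polynomials.* Consider the finitely many $g\in A_{n+1}$ obtained from $g_0,\ldots,g_n$ by an injective renaming of variables. We treat them in turn. If $g$ is a scalar multiple of a member of $E$, simply add it to $E$.

Otherwise, shrink the boxes so that $g$ has constant finite order on each. This is possible because $g$ does not vanish identically on a box, and its order is locally constant away from its zeros. Choose an effective divisor $e$, supported in $X_0\setminus F$, with
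$$c(e)=-\sum_{p\in F}o_p(g)c(p).$$

Let $T_j$ be a variable occurring in $g$. The prime polynomial $g$ does not divide
$$\frac{\partial g}{\partial T_j}\cdot\prod_{i\in I_{n+1}}T_i\cdot\prod_{f\in E}f.$$
By the Nullstellensatz, $g$ has a zero $b\in k^{I_{n+1}}$ at which this product is nonzero. For $p\in\operatorname{supp}e$ put
$$B_p=b+t^{e_p}\varepsilon_j+t^{e_p+1}k[[t]]^{I_{n+1}},$$
where $\varepsilon_j$ is the $j$-th unit vector. On this box $g$ has order $e_p$, by Taylor's formula. All coordinates and all members of $E$ have order zero there.

Add $g$ to $E$, and add $\operatorname{supp}e$ to $F$. Conditions 1 and 2 still hold.

*Step 3.* Shrink every ball to depth at least $n$. Put $F_{n+1}=F$ and $E_{n+1}=E$.

*The limit.* Fix $p,m,\eta$. For large $n$, the balls assigned to $(m,\eta|n)$ in $B_p$ are nested, and their depths tend to infinity. Let $\varphi_p(z_{m,\eta})$ be their common point. Then (a) holds.

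Let $f\in A$ be proper. For all large $n$, the substitution $z_{m,\eta}\mapsto T_{m,\eta|n}$ is injective on the variables of $f$ and turns $f$ into some $f^{(n)}\in E_n$. Fix such an $n$. Then $v_p(f)=o_p(f^{(n)})$ for $p\in F_n$.

For each $n'>n$, the polynomial $f^{(n')}$ is put into $E$ at the start of Step 1. Whenever a new index $p$ is introduced, all current members of $E$ have order zero on $B_p$. Hence $v_p(f)=0$ for $p\notin F_n$. This proves (b).

Finally, no irreducible polynomial is sent to zero, so each $\varphi_p$ is injective. ∎

**Proposition 4.2.** An $\aleph_0$-robust distribution with $G$ countable and $|X|\le2^{\aleph_0}$ is realized by a Dedekind domain of cardinality $2^{\aleph_0}$.

*Proof.* Choose a countable $X_0\subseteq X$ that contains each finite fibre of $c$ and infinitely many points of each infinite fibre. Then $c(X_0\setminus F)=c(X\setminus F)$ for every finite $F$. So Lemma 4.1 applies to $X_0$. Put $X_1=X\setminus X_0$.

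For $q\in X_1$ choose distinct variables $y_q=z_{m(q),\eta_q}$ with $c(d_{m(q)})=-c(q)$ and $\eta_q(0)=1$. Let $K$ be the field generated over $k$ by the $y_q$ and by all $z_{m,\eta}$ with $c(d_m)=0$ and $\eta(0)=0$. Then $|K|=2^{\aleph_0}$.

For $p\in X_0$ use the valuation from Lemma 4.1. For $q\in X_1$ use the $y_q$-adic valuation. The irreducible polynomials then have the following divisors.

* A proper polynomial has value zero on $X_1$, and it is balanced by Lemma 4.1(b).
* $\operatorname{div}y_q=q+d_{m(q)}\in H$.
* The divisors of the remaining variables run through $H\cap\mathbb Z^{(X_0)}$.

So we have a frame with $\operatorname{div}(K^\times)=H$. By Lemma 3.1, $D$ realizes the distribution, and it remains to show that its height-one primes are maximal.

For $p\in X_0$ the residue field of $v_p$ is $k$, and $k\subseteq D$. So $\mathfrak m_p$ is maximal.

Now let $q\in X_1$ and $x\in D\setminus\mathfrak m_q$. Write $x=yu$, where $y=\prod_{r\in X_1}y_r^{v_r(x)}$ and $u$ has value zero on $X_1$. The monomial $y$ does not involve $y_q$, so no variable divides $y+y_q$. Hence $x'=(y+y_q)u$ has value zero on $X_1$, and $v_q(x-x')>0$.

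The ideal
$$J=\prod_{p\in X_0}\mathfrak m_p^{\max(0,\,v_p(x'))}$$
is contained in $x'D$. It is a finite product of maximal ideals, none of which contains $\mathfrak m_q$. So some $j\in J$ satisfies $j\equiv1\pmod{\mathfrak m_q}$. Then $j/x'\in D$ is an inverse of $x$ modulo $\mathfrak m_q$. Hence $\mathfrak m_q$ is maximal. ∎

### Proofs of the main results

*Theorem 1.1.* Necessity in (A) was shown in Section 1. Necessity in (B), and part (C), were shown in Section 2. Propositions 3.3 and 4.2 give sufficiency. ∎

*Corollary 1.2.* GCH implies SCH and $2^{\aleph_0}=\aleph_1$. So (A) or (B) applies to every distribution. ∎

*Corollary 1.3.* The distribution is $\aleph_0$-robust, so Proposition 4.2 realizes it if $\lambda\le2^{\aleph_0}$. Suppose that $D$ realizes it and $\lambda>2^{\aleph_0}$. By Theorem 2.3(a), the countable set of nonprincipal primes is avoidable. Lemma 2.1 then gives $\operatorname{Cl}(D)=0$, a contradiction. ∎

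*Theorem 1.4.* We may assume that $D$ is not a field. By Theorem 2.3, the set of all height-one primes is avoidable. By Lemma 2.1, $D$ is a UFD. The same lemma shows that for nonzero $a,b\in D$, some $a+bz$ divides both $a$ and $b$. So $D$ is a Bézout UFD, and hence a PID.

For the last assertion, apply Proposition 4.2 with $X$ countable, $G=\mathbb Z/2\mathbb Z$ and $c$ constantly $1$. ∎

## 5. Rings with zero divisors

In a Krull ring $R$, every regular integral $u$-ideal is a $u$-product of minimal regular primes, and the $u$-class group equals $\operatorname{Cl}(R)$ [CO]. We can therefore ask which distributions are realized by the minimal regular primes of a Krull ring. A *Dedekind ring* is a ring whose regular ideals are invertible.

**Proposition 5.1.** A distribution is realized by a Krull ring, or equivalently by a Dedekind ring, if and only if $c(X)$ generates $G$ as a monoid.

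*Proof.* Necessity follows from $u$-factorization, since each class contains a regular integral $u$-ideal.

Conversely, form $X'\supseteq X$ by adding $\max(|X|,|G|)$ new points in each class. By Proposition 3.3, a Dedekind domain $D$ realizes the enlarged distribution. Let
$$E=\bigoplus_{Q\in X'\setminus X}D/Q,\qquad R=D\,(+)\,E,$$
where $R$ has the multiplication $(a,e)(b,f)=(ab,af+be)$. Let $\Sigma$ be the set of elements of $D$ lying in no $Q\in X'\setminus X$.

An element $(a,e)$ is regular exactly when $a\in\Sigma$. In that case $aE=E$, and so $(a,e)R=aD\,(+)\,E$. Thus $I\mapsto I\,(+)\,E$ is a multiplicative bijection from the ideals of $D$ that meet $\Sigma$ onto the regular ideals of $R$.

By hypothesis, each effective $d\in\mathbb Z^{(X)}$ has an effective $d'\in\mathbb Z^{(X)}$ with $d+d'\in H$. So the ideals meeting $\Sigma$ are exactly the products of primes from $X$, and each divides some $aD$ with $a\in\Sigma$. Hence the regular ideals of $R$ are invertible and form the free commutative monoid on $X$.

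The regular principal ideals correspond to the effective elements of $H$. These generate $H$: write $h=h^+-h^-$ and add to both parts an effective $d'$ with $h^-+d'\in H$. Therefore $R$ is a Dedekind ring with $\operatorname{Cl}(R)=\mathbb Z^{(X)}/H\cong G$, and it realizes the distribution. ∎
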